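# A short proof of the Baker–Forrester theorems on nonsymmetric Macdonald and Al-Salam–Carlitz polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Forrester proved two raising-operator formulas by constructing two isomorphisms of algebras of Hecke type. The second formula produces the nonsymmetric Al-Salam–Carlitz polynomials, together with their orthogonality and their eigenoperators. We prove both theorems without verifying any algebra isomorphism. The first follows from a map that is diagonal in the Macdonald basis. The second follows from Gram–Schmidt orthogonalization and a factorization of one eigenoperator. All the commutativity assertions come out as consequences.

## 1. The theorems

Fix $n\ge1$, and let $s_i$ exchange $x_i$ and $x_{i+1}$. On Laurent polynomials in $x_1,\dots,x_n$ define

$$T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)\quad(1\le i<n),\qquad (\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}).$$

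For $1\le i\le n$ put

$$
\begin{aligned}
Y_i&=t^{i-n}\,T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\\
e_i&=t^{i-1}\,T_i\cdots T_{n-1}\,x_n\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\\
D_i&=x_i^{-1}\bigl(1-t^{n-1}T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}\bigr),\\
R_i&=D_i+(1+a^{-1})t^{n-1}Y_i-a^{-1}e_i,\\
h_i&=Y_i+(1+a)t^{1-n}D_i+at^{2-2n}D_iY_i^{-1}D_i.
\end{aligned}
$$

The operator $R_i$ is called $E_i$ in [BF].

For $\eta\in\mathbb N^n$, let $\eta^+$ be its decreasing rearrangement, and set

$$l_i(\eta)=\#\{j<i:\eta_j\ge\eta_i\}+\#\{j>i:\eta_j>\eta_i\},\qquad y_i(\eta)=q^{\eta_i}t^{-l_i(\eta)}.$$

Let $K=\mathbb Q(q,t)$. The *nonsymmetric Macdonald polynomials* [Ch, M] form the homogeneous basis of $K[x]$ defined by

$$E_\eta=x^\eta+\sum_{\nu\prec\eta}c_{\eta\nu}x^\nu,\qquad Y_iE_\eta=y_i(\eta)E_\eta .$$

Here $\nu\prec\eta$ means that $\nu^+<\eta^+$, or that $\nu^+=\eta^+$ and $\nu<\eta$, in the dominance order.

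A tilde denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$ in coefficients. Put

$$\alpha_\eta=q^{\sum_i\binom{\eta_i}2}\;t^{\sum_i(n-i)\eta_i^+-\operatorname{inv}(\eta)},\qquad \operatorname{inv}(\eta)=\#\{i<j:\eta_i<\eta_j\}.$$

The number $\operatorname{inv}(\eta)$ is the length of the shortest permutation taking $\eta$ to $\eta^+$.

**Theorem 1** ([BF, Theorem 1.1]). *The $e_i$ commute on $K[x]$, and*

$$\widetilde E_\eta(e_1,\dots,e_n)\cdot1=\alpha_\eta E_\eta .$$

To define the inner product, let $0<q<1$, let $t=q^k$ with $k$ a positive integer, and let $a\ne0$ be real. Put

$$w_m=\frac{a^mq^{m^2}(aq^{m+1};q)_\infty}{(q;q)_m},\qquad \delta(u,v)=\prod_{r=1-k}^{k}(u-q^rv),\qquad\Delta=\prod_{i<j}\delta(x_i,x_j),$$

$$I(F)=\sum_{m\in\mathbb N^n}w_{m_1}\cdots w_{m_n}\,F(q^{-m_1},\dots,q^{-m_n}),\qquad\langle f,g\rangle=I(\Delta fg).$$

The sum converges absolutely for every Laurent polynomial $F$. In the notation of [BF], where $a<0$ is assumed, $w_m=q^{-m}w_V(q^{-m};q)$. Their Jackson integral $\langle f,g\rangle^{(V)}$ is therefore $(1-q)^n\langle f,g\rangle$.

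**Theorem 2** ([BF, Theorem 1.2]).

(a) *On $\mathbb Q(q,t,a)[x]$, the $R_i$ commute with one another, and so do the $h_i$. The polynomials*

$$V_\eta=\frac{(-a)^{|\eta|}}{\alpha_\eta}\,\widetilde E_\eta(R_1,\dots,R_n)\cdot1$$

*have the form $E_\eta+(\text{terms of degree}<|\eta|)$ and satisfy $h_iV_\eta=y_i(\eta)V_\eta$.*

(b) *Let $0<q<1$, $t=q^k$ and $a\in\mathbb R\setminus\{0\}$. Then the $V_\eta$ are pairwise orthogonal and have nonzero norms. They are the only pairwise orthogonal family of the form $E_\eta+(\text{terms of degree}<|\eta|)$.*

## 2. Previous work and what is new

Both theorems are due to Baker and Forrester [BF], who followed the treatment of the Hermite case by Ujino–Wadati [UW] and Kakei [Ka]. I know of no other proof of Theorem 2. The argument in the arXiv version of [BF] has the following parts.

1. It checks that a substitution with $x_i\mapsto e_i$ preserves the relations of an algebra. This is left as a standard calculation.
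2. It finds $\alpha_\eta$ by computing the leading coefficient of $e_1^{\eta_1}\cdots e_n^{\eta_n}\cdot1$ and simplifying a multiple sum by induction.
3. It imports the relations of the $q$-Dunkl operators $D_i$. Their commutativity takes a long sequence of commutator identities in [BF1, §3].
4. It checks that a second substitution, with $x_i\mapsto R_i$, preserves the relations of a larger algebra. One relation is verified, and the more tedious ones are omitted.
5. It asserts that the $h_i$ are seen to be self-adjoint on writing them out.

The larger algebra was later recognized as essentially the level-one cyclotomic double affine Hecke algebra [BEF].

**What is new here is the proof.** Parts 1 and 2 are replaced by two one-step recurrences for $\alpha_\eta$ (§4). Parts 3 and 4 are replaced by the uniqueness of orthogonal projection (Lemma 6). Part 5 is replaced by a two-line factorization (Lemma 5). The weight is signed when $a<0$, so we work first with $0<a<1$, where it is positive, and then extend by polynomiality.

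The only facts used about the $E_\eta$ are their definition and the Knop–Sahi recursion, which is reproved in the appendix. The only summation formula used is a one-variable identity of Cauchy. In particular, uniqueness does not rely on the multiple integral evaluated in [BF2].

Several ideas have precedents.

- Knop [K2, §5] proves an inversion formula for interpolation Macdonald polynomials by conjugating with a dehomogenization map. Lemma 6 uses the same device, with orthogonality in place of vanishing conditions. The proof of Lemma 3 follows [K2, §3].
- The map in §4 is an $n$-variable analogue of the antilinear involution of Carlsson and Mellit [CM].
- The adjoint formulas of Lemma 4 are stated in [BF]. Multiples of our operators $L$ and $L^*$ are used there, after the theorems, to compute norms.

## 3. Preliminaries

We use the standard elementary relations

$$(T_i-t)(T_i+1)=0,\qquad T_ix_iT_i=tx_{i+1},\qquad\omega x_1=qx_n\omega. \tag{1}$$

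The first says that $tT_i^{-1}=T_i+1-t$. Abbreviate

$$c=t^{n-1},\qquad A=T_{n-1}\cdots T_1,\qquad B=T_1\cdots T_{n-1}.$$

By (1) and the definitions,

$$Ax_1B=cx_n,\quad Y_1=c^{-1}B\omega,\quad Y_n=\omega A^{-1},\quad e_n=cx_nY_n,\quad D_n=x_n^{-1}(1-cY_n). \tag{2}$$

Each of the five families $X=Y,e,D,R,h$ satisfies

$$X_i=t^{-1}T_iX_{i+1}T_i. \tag{3}$$

For $Y$ and $e$ this is read off from the definition. For $D$, use $T_ix_{i+1}^{-1}=tx_i^{-1}T_i^{-1}$. It then follows for $D_iY_i^{-1}D_i$, and hence for $R$ and $h$. So we will only need to compute with $i=n$.

**Lemma 3.** *The operator $L=x_1^{-1}(cA^{-1}-\omega^{-1})$ maps polynomials to polynomials, and $D_n=-q\omega L$.*

*Proof.* The formula for $D_n$ follows from (1) and (2). Since

$$tT_i^{-1}=1+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),$$

the polynomials $tT_i^{-1}f$ and $s_if$ agree at $x_i=0$. Apply this successively to the factors of $cA^{-1}=(tT_1^{-1})\cdots(tT_{n-1}^{-1})$. It gives

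$$(cA^{-1}f)(0,x_2,\dots,x_n)=f(x_2,\dots,x_n,0)=(\omega^{-1}f)(0,x_2,\dots,x_n).$$

So $(cA^{-1}-\omega^{-1})f$ is divisible by $x_1$. ∎

Thus $e_i$, $Y_i$ and $D_i$ preserve polynomials, and they are homogeneous of degrees $1$, $0$ and $-1$.

The *Knop–Sahi recursion* [K1, S] consists of the formulas

$$x_n\omega E_\eta=q^{\eta_1}E_{\Phi\eta},\qquad\text{where }\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1), \tag{4}$$

$$(T_i+b)E_\eta=\begin{cases}tE_{s_i\eta}&\text{if }\eta_i<\eta_{i+1},\\0&\text{if }\eta_i=\eta_{i+1},\end{cases}\qquad\text{where } b=\frac{1-t}{1-y_{i+1}(\eta)/y_i(\eta)}. \tag{5}$$

These generate every $E_\eta$ from $E_0=1$. They introduce only the denominators $q$, $t$ and $1-q^rt^s$ with $r,s\ge1$. Hence $E_\eta$ and $\widetilde E_\eta$ can be specialized at any $0<q,t<1$.

## 4. Proof of Theorem 1

We have $\sum_i(n-i)\eta_i^+=\sum_{i<j}\max(\eta_i,\eta_j)$. So the exponent of $t$ in $\alpha_\eta$ is $\sum_{i<j}\max(\eta_i,\eta_j-1)$. Passing to $\Phi\eta$ replaces each term $\max(\eta_1,\eta_j-1)$ by $\max(\eta_j,\eta_1)$. Therefore

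$$\alpha_{\Phi\eta}=q^{\eta_1}t^{l_1(\eta)}\alpha_\eta,\qquad\qquad \alpha_{s_i\eta}=t\alpha_\eta\quad\text{if }\eta_i<\eta_{i+1}. \tag{6}$$

Define an antilinear bijection $\beta$ of $K[x]$ by

$$\beta\Bigl(\sum_\eta u_\eta E_\eta\Bigr)=\sum_\eta\widetilde u_\eta\,\alpha_\eta E_\eta\qquad(u_\eta\in K).$$

**Step 1: $\beta T_i=T_i^{-1}\beta$.** Let $\eta_i\le\eta_{i+1}$. The scalar $b$ in (5) satisfies $t\widetilde b=b+t-1$, so $T_i^{-1}+\widetilde b=t^{-1}(T_i+b)$. By (5) and (6),

$$\beta(T_i+b)E_\eta=t^{-1}\alpha_\eta(T_i+b)E_\eta=(T_i^{-1}+\widetilde b)\,\beta E_\eta .$$

Thus $\beta T_i$ and $T_i^{-1}\beta$ agree on $E_\eta$. The subspace on which they agree is $T_i$-stable, because $T_i^{-1}$ satisfies the quadratic relation in (1) with $t$ inverted. By (5), this subspace also contains $E_{s_i\eta}$. Hence it is all of $K[x]$.

**Step 2: $\beta x_i=e_i\beta$.** By (4) and (6),

$$\beta\bigl(x_n\omega Y_1^{-1}E_\eta\bigr)=\beta\bigl(t^{l_1(\eta)}E_{\Phi\eta}\bigr)=q^{\eta_1}\alpha_\eta E_{\Phi\eta}=x_n\omega\,\beta E_\eta .$$

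By (2) we have $x_n=c^{-1}(x_n\omega Y_1^{-1})B$, and Step 1 gives $\beta B=A^{-1}\beta$. Hence

$$\beta x_n=c\,x_n\omega A^{-1}\beta=e_n\beta .$$

The case $i<n$ follows by downward induction from $x_i=tT_i^{-1}x_{i+1}T_i^{-1}$, Step 1 and (3).

So the operators $e_i=\beta x_i\beta^{-1}$ commute. Since $\beta1=1$, we have $\beta f=\widetilde f(e_1,\dots,e_n)\cdot1$ for every polynomial $f$. Taking $f=E_\eta$ proves the theorem. ∎

## 5. Theorem 2 when the weight is positive

In this section $0<q<1$, $t=q^k$ and $0<a<1$.

Put $p(x)=(1-x)(1-x/a)$. The definition of $w_m$ gives $q\,p(q^{-m})w_m=w_{m-1}$, where $w_{-1}=0$. So for every Laurent polynomial $f$ in one variable,

$$\sum_{m\ge0}w_mf(q^{-m})=q\sum_{m\ge0}w_m\,p(q^{-m})f(q^{1-m}). \tag{7}$$

This identity holds for all real $a\neq0$.

**Lemma 4.** *The form $\langle\,,\rangle$ is positive definite on real Laurent polynomials, and*

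$$T_i^*=T_i,\qquad(\omega^{-1})^*=qc\,p(x_n)\,\omega .$$

*Proof.* All $w_m$ are positive. If $u/v$ is an integer power of $q$, then either one of the $2k$ factors of $\delta(u,v)$ vanishes or they all have the same sign. So $\Delta\ge0$ on the grid $\{1,q^{-1},q^{-2},\dots\}^n$. If $\langle f,f\rangle=0$, then $\Delta f^2$ vanishes on the whole grid, and so $f=0$.

Pairing the factors $r$ and $-r$ of $\delta$ shows that $\Delta/\bigl((x_i-x_{i+1})(x_i-tx_{i+1})\bigr)$ is an $s_i$-invariant polynomial. Hence so is $S=\Delta\,\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}$. Since $I$ is invariant under permutations of the variables,

$$\langle T_if,g\rangle=I\bigl((t\Delta-S)fg\bigr)+I\bigl(S\,(s_if)\,g\bigr)$$

is symmetric in $f$ and $g$.

Finally, reindexing by $r\mapsto1-r$ gives $\delta(qv,u)=t\,\delta(u,v)$, so $\omega\Delta=c\Delta$. By (7) and permutation invariance, $I(F)=I\bigl(q\,p(x_n)\,\omega F\bigr)$. Taking $F=\Delta\,(\omega^{-1}f)\,g$ gives the formula for $(\omega^{-1})^*$. ∎

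**Lemma 5.** *We have*

$$R_n=L^*A^{-1},\qquad h_n=c^{-1}-aqc^{-2}L^*L .$$

*Consequently every $h_i$ is self-adjoint. Every $R_i^*$ preserves polynomials, is homogeneous of degree $-1$, and is independent of $a$.*

*Proof.* By Lemma 4, (1) and (2),

$$L^*A^{-1}=\bigl(cB^{-1}-qc\,p(x_n)\omega\bigr)x_1^{-1}A^{-1}=x_n^{-1}\bigl(1-c\,p(x_n)Y_n\bigr)=R_n .$$

Lemma 3 gives $-qAL=Y_n^{-1}D_n$. Using this and $x_nD_n=1-cY_n$, we get

$$-aq\,L^*L=aR_nY_n^{-1}D_n=aD_nY_n^{-1}D_n+(1+a)cD_n-cx_nD_n=c^2h_n-c .$$

Thus $h_n^*=h_n$ and $R_n^*=B^{-1}L$. This gives the consequences for $i=n$. They pass to every $i$ by (3), since $T_i^*=T_i$. ∎

Let $P_d$ be the space of real polynomials of degree at most $d$, with $P_{-1}=0$. For $f$ homogeneous of degree $d$, let $Gf$ be the unique element of $f+P_{d-1}$ that is orthogonal to $P_{d-1}$. This defines a linear bijection $G$ of $\mathbb R[x]$ with $G1=1$.

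**Lemma 6.** $\;-aR_iG=Ge_i\;$ *and* $\;h_iG=GY_i$.

*Proof.* Let $f$ be homogeneous of degree $d$. By the definition of $R_i$, the polynomial $-aR_iGf$ lies in $e_if+P_d$. It is orthogonal to $P_d$, because $R_i^*P_d\subseteq P_{d-1}$. So it equals $Ge_if$.

Likewise $h_iGf$ lies in $Y_if+P_{d-1}$. It is orthogonal to $P_{d-1}$, because $h_i^*=h_i$ preserves $P_{d-1}$. So it equals $GY_if$. ∎

**Proof of Theorem 2 for these parameters.** By Lemma 6, the $R_i$ commute because the $e_i$ do. The $h_i$ commute because the $Y_i$ do. By Theorem 1,

$$V_\eta=\alpha_\eta^{-1}\widetilde E_\eta(-aR)\,G1=\alpha_\eta^{-1}\,G\,\widetilde E_\eta(e)\,1=GE_\eta .$$

So $V_\eta$ has the stated form, and $h_iV_\eta=GY_iE_\eta=y_i(\eta)V_\eta$.

The eigenvalues $y_i(\eta)=q^{\eta_i-kl_i(\eta)}$ determine $\eta$. Indeed, the $l_i$ are a permutation of $0,\dots,n-1$, and $\eta_i-kl_i$ strictly decreases as $l_i$ increases. So these exponents determine first the $l_i$ and then the $\eta_i$. Since the $h_i$ are self-adjoint, it follows that

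$$\langle V_\eta,V_\nu\rangle=0\qquad(\eta\ne\nu). \tag{8}$$

We also record how the norm depends on $a$. By Lemma 5, the operator $\widetilde E_\eta(R)^*$ is independent of $a$ and lowers degree by $|\eta|$. It therefore kills $V_\eta-E_\eta$ and sends $E_\eta$ to a constant independent of $a$. Hence

$$\langle V_\eta,V_\eta\rangle=\frac{(-a)^{|\eta|}}{\alpha_\eta}\bigl\langle1,\widetilde E_\eta(R)^*V_\eta\bigr\rangle=\kappa_\eta\,a^{|\eta|}\langle1,1\rangle, \tag{9}$$

where $\kappa_\eta$ is independent of $a$. By positivity, $\kappa_\eta>0$. Uniqueness is proved below for all $a$ at once.

## 6. Theorem 2 in general

**Proof of (a).** Apply the commutators to monomials and compare coefficients. Each assertion in (a) then says that certain rational functions of $q,t,a$ are zero. These functions are regular for $0<q,t<1$ and $a\ne0$.

Fix $q,a\in(0,1)$. By §5, the functions vanish at the infinitely many points $t=q^k$, and so for all $t$. Since $q,a\in(0,1)$ were arbitrary, they vanish identically. ∎

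**Lemma 7.** *Fix $q$ and $k$, and let $N=k\binom n2$. For every polynomial $F$, the value $I(F)$ is a polynomial in $a$. Moreover $\langle1,1\rangle=Ca^N$ with $C>0$ independent of $a$.*

*Proof.* Let $\mu_j(a)=\sum_mw_mq^{-mj}$, so that $I(x^\nu)=\prod_i\mu_{\nu_i}$. Cauchy's identity [A, Corollary 2.6] states that

$$\sum_{m\ge0}\frac{a^mq^{m^2}}{(q;q)_m(aq;q)_m}=\frac1{(aq;q)_\infty}\qquad(|aq|<1).$$

Since $\mu_0$ is entire in $a$, this gives $\mu_0=1$ for all $a$. Taking $f=x^{j-1}$ in (7) gives

$$\mu_{j+1}=(1+a)\mu_j+a(q^{-j}-1)\mu_{j-1}\qquad(j\ge0).$$

By induction, each $\mu_j$ with $j\ge0$ is a polynomial satisfying $a^j\mu_j(1/a)=\mu_j(a)$. This proves the first claim. Since $\Delta$ is homogeneous of degree $2N$, the polynomial $Z(a)=I(\Delta)$ satisfies

$$a^{2N}Z(1/a)=Z(a).$$

The term indexed by $m$ in $I(\Delta)$ vanishes unless $|m_i-m_j|\ge k$ for all $i\ne j$. This forces $\sum_im_i\ge N$. Also $0<w_m\le a^mq^{m^2}/(q;q)_m$ for $0<a<1$. Hence $Z(a)=O(a^N)$ as $a\to0^+$.

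So $Z$ has no terms of degree below $N$. By the symmetry, it has none of degree above $N$. Thus $Z=Ca^N$, and $C>0$ by Lemma 4. ∎

**Proof of (b).** Fix $q$ and $k$. The coefficients of $V_\eta$ are polynomials in $a$. By Lemma 7, so is each $\langle V_\eta,V_\nu\rangle$. Therefore (8) and (9) extend from $0<a<1$ to all real $a\ne0$. The $V_\eta$ are thus orthogonal, and

$$\langle V_\eta,V_\eta\rangle=C\kappa_\eta\,a^{N+|\eta|}\ne0 .$$

Let $(W_\eta)$ be any pairwise orthogonal family of the stated form, and put $d=|\eta|$. The $W_\nu$ with $|\nu|<d$ span $P_{d-1}$, so $W_\eta$ is orthogonal to $P_{d-1}$. The same holds for $V_\eta$. Thus $W_\eta-V_\eta$ lies in $P_{d-1}$ and is orthogonal to $P_{d-1}$. That space has the orthogonal basis $(V_\nu)_{|\nu|<d}$, whose norms are nonzero. Hence $W_\eta=V_\eta$. ∎

**Remark.** The commutativity of the $q$-Dunkl operators is an input to the proof in [BF]. Here it is a corollary: $[D_i,D_j]$ is the component of degree $-2$ of $[R_i,R_j]=0$.

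## Appendix. The Knop–Sahi recursion

For completeness we give the usual derivation of (4) and (5) in the present normalization. Besides (1)–(3), it uses the standard affine Hecke relations

$$\omega x_{j+1}=x_j\omega,\quad\omega T_{j+1}=T_j\omega,\quad\omega^2T_1=T_{n-1}\omega^2,\quad T_iY_j=Y_jT_i\ \ (j\ne i,i+1).$$

Over $K$, the exponents of $q$ in $y(\eta)=(y_1(\eta),\dots,y_n(\eta))$ recover $\eta$. So the joint eigenspaces of the $Y_j$ in $K[x]$ are the lines $KE_\eta$.

*Proof of (4).* Put $\phi=x_n\omega$. Then

$$Y_n\phi=c^{-1}\omega x_1B\omega=q\phi Y_1,\qquad Y_{n-1}\phi=t^{-1}T_{n-1}x_{n-1}\omega^2T_2^{-1}\cdots T_{n-1}^{-1}=\phi Y_n .$$

For $j<n-1$ we have $T_j\phi=\phi T_{j+1}$, so (3) gives $Y_j\phi=\phi Y_{j+1}$ for all $j<n$. Thus $\phi E_\eta$ has eigenvalues $(y_2,\dots,y_n,qy_1)=y(\Phi\eta)$, and it is a multiple of $E_{\Phi\eta}$. The multiple is $q^{\eta_1}$, since $\phi x^\nu=q^{\nu_1}x^{\Phi\nu}$.

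*Proof of (5).* By (1) and (3),

$$Y_iT_i=T_iY_{i+1}+(t-1)Y_i,\qquad Y_{i+1}T_i=T_iY_i-(t-1)Y_i .$$

Together with $b(y_i-y_{i+1})=(1-t)y_i$, these show that $(T_i+b)E_\eta$ satisfies the eigenvalue equations of $E_\eta$ with $y_i$ and $y_{i+1}$ exchanged.

If $\eta_i=\eta_{i+1}$, the exchanged vector has the same exponents of $q$ as $y(\eta)$ but differs from it. It is therefore not in the spectrum, and $(T_i+b)E_\eta=0$.

If $\eta_i<\eta_{i+1}$, the exchanged vector is $y(s_i\eta)$, so $(T_i+b)E_\eta$ is a multiple of $E_{s_i\eta}$. Now $T_ix^\nu$ involves only $x^\nu$, $x^{s_i\nu}$ and monomials $x^\gamma$ with $\gamma^+<\nu^+$. Since $s_i\eta\succ\eta$, the monomial $x^{s_i\eta}$ arises only from $T_ix^\eta$, where its coefficient is $t$. ∎
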